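\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{A Short Proof of the Whitney Extension Theorem for Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\da}{\partial^\alpha}
\newcommand{\kb}{{\bar{k}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\maketitle

\begin{abstract}
O'Neill characterized the compact sets $E\subset\R^n$ that lie in a $d$-dimensional, $C^m$, compact manifold with boundary, in terms of Glaeser refinement and a continuous choice of tangent planes. We give a short proof of his theorem, including the prescription of a jet at a point. As in the original, Fefferman's solution of the classical Whitney problem provides manifolds near each point of $E$. We paste these by adding up their defining equations and applying the implicit function theorem, which requires checking only a sign. The proof also removes one hypothesis of the theorem.
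\end{abstract}

\section{Introduction}

Whitney \cite{W34} asked how to recognize the restrictions of $C^m$ functions to a compact subset of Euclidean space. Fefferman \cite{F06} answered this question by means of a procedure going back to Glaeser \cite{G58}. One lists the possible Taylor polynomials at each point, and repeatedly discards those that are incompatible with the lists at nearby points. We are concerned with the geometric form of the question.

\begin{problem}\label{prob:main}
Let $m\ge1$ and $1\le d<n$. Which compact sets $E\subset\R^n$ are contained in a $d$-dimensional, $C^m$, compact manifold with boundary?
\end{problem}

O'Neill \cite{ON} solved Problem \ref{prob:main} by running Glaeser's procedure in every orthonormal coordinate system. He showed that the manifold exists exactly when some polynomial survives at each point of $E$ and a tangent plane can be chosen continuously from among the survivors. His examples show that the second condition cannot be omitted.

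Most of his proof is spent on pasting local solutions together. Adapting the method of Fefferman, Mitter, and Narayanan \cite{FMN16}, he covers $E$ by nearly aligned cylinders of a common size, builds an approximate squared distance function, and extracts an auxiliary manifold from it with quantitative bounds. The local solutions are then rewritten as sections of a disc bundle over the auxiliary manifold and averaged.

We show that one can instead average the \emph{equations} of the local solutions. Suppose that, near each $x\in E$, the set $E$ lies in a manifold $\{g_x=0\}$. Choose a smooth field $N$ of $(n-d)$-planes transverse to the selected tangent planes, and finitely many bump functions $\theta_x\ge0$. The manifold we seek is the part near $E$ of
\begin{equation}\label{eq:formula}
    \Big\{z:\ \sum_x\theta_x(z)\,\nabla g_x(x)^Tg_x(z)\ \text{ is orthogonal to }N(z)\Big\}.
\end{equation}
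Every summand vanishes on $E$, so the derivatives of the $\theta_x$ drop out there. What remains of the derivative is a sum of positive definite forms on $N$, and the implicit function theorem applies. No auxiliary manifold, common scale, covering lemma, or change of coordinates for jets is needed.

Formulas like \eqref{eq:formula} come from manifold reconstruction. Cheng and Chiu \cite{CC14}, and Fefferman, Ivanov, Lassas, and Narayanan \cite{FILN19}, \cite[Section 12]{FILN23}, project a weighted average of affine maps onto an approximate normal space and take the zero set. They obtain that space as a sum of eigenspaces of a symmetric matrix. We borrow both devices. In those works the zero set approximates the data, and its regularity is proved by estimates. Our contribution is to use equations that vanish exactly on $E$, for which a sign condition takes the place of the estimates. Another close precedent is due to Bonatti and Crovisier \cite[Section 3.2]{BC16}, who paste $C^1$ manifolds tangent to a continuous plane field along a compact set, by induction over charts.

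Section \ref{sec:background} states Fefferman's theorem, which is also the starting point of \cite{ON}. It is the only result we use beyond textbook analysis, and no lemma of \cite{ON} is assumed. Section \ref{sec:GR} recalls O'Neill's definitions and states his main theorem. We obtain the local solutions in Section \ref{sec:local} and paste them in Section \ref{sec:pasting}.

\section{Background Material}\label{sec:background}

\subsection{Basic Notation}

The integers $m\ge1$ and $1\le d<n$ are fixed. We write $B(x,\delta)$ for an open ball, $\nabla F$ for the Jacobian matrix of $F$, and $J_tF$ for its Taylor polynomial of degree $m$ at $t$. The space of polynomial maps $\R^d\to\R^D$ of degree at most $m$ is $\cP^m(\R^d,\R^D)$. Smooth means $C^\infty$. Manifolds are embedded in $\R^n$, and have no boundary unless we say so. Tangent spaces are regarded as linear subspaces.

Let $\Pi_W$ be the orthogonal projection onto a subspace $W\subset\R^n$. The Grassmannian $\Gr(n,d)$ of $d$-dimensional subspaces carries the metric $\|\Pi_W-\Pi_{W'}\|$, where $\|\cdot\|$ is the operator norm.

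\subsection{Fefferman's Theorem}

Let $K\subset\R^d$ be compact and let $\psi:K\to\R$. Fix an integer $\kb\ge2$. For $t\in K$, put
\[
    S_0(t)=\{p\in\cP^m(\R^d,\R):p(t)=\psi(t)\}.
\]
Inductively, let $S_{l+1}(t_0)$ be the set of $p_0\in S_l(t_0)$ with the following property. For each $\eps>0$ there is $\delta>0$ such that any $t_1,\ldots,t_\kb\in K\cap B(t_0,\delta)$ admit $p_i\in S_l(t_i)$ with
\begin{equation}\label{eq:classical}
    |\da(p_i-p_j)(t_i)|\le\eps|t_i-t_j|^{m-|\alpha|}\qquad(|\alpha|\le m,\ 0\le i,j\le\kb).
\end{equation}
The following is Fefferman's answer to Questions 1 and 2 of \cite{F06}.

\begin{theorem}[Fefferman]\label{thm:fefferman}
Let $\kb$ be large enough in terms of $m$ and $d$. There is an integer $\ell=\ell(m,d)$ for which the following holds. If $S_\ell(t)\ne\emptyset$ for all $t\in K$, then for any $t_0\in K$ and $p\in S_\ell(t_0)$ there is $F\in C^m(\R^d,\R)$ with $F|_K=\psi$ and $J_{t_0}F=p$.
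\end{theorem}

From now on, $\kb\ge2$ is any integer for which this conclusion holds, and $l^*=\ell+1$. The value of $\kb$ in \cite{ON} is admissible, since it comes from the vector-valued generalization of Theorem \ref{thm:fefferman} in \cite{FL14}.

\section{Glaeser Refinement for Manifolds}\label{sec:GR}

The definitions in this section are taken from \cite{ON}. For $Q\in O(n)$ and $z\in\R^n$, write $Q^Tz=(z_Q,z_Q^\perp)\in\R^d\times\R^{n-d}$. For $F\in C^m(\R^d,\R^{n-d})$ and an $(n-d)\times d$ matrix $A$, set
\[
    G_Q(F)=\{z\in\R^n:z_Q^\perp=F(z_Q)\},\qquad Q\oplus A=\{v\in\R^n:v_Q^\perp=Av_Q\}.
\]
The tangent space of the graph $G_Q(F)$ at a point $x$ is then $Q\oplus\nabla F(x_Q)$.

Let $E\subset\R^n$ be compact and nonempty. An \emph{M-bundle} is a family $\cH=(H(x))_{x\in E}$ of subsets of $O(n)\times\cP^m(\R^d,\R^{n-d})$. We write $H^Q(x)=\{P:(Q,P)\in H(x)\}$. (In \cite{ON} these sets are required to be affine, which we will not need.) The basic example is $\cH_0$, given by
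\[
    H_0(x)=\{(Q,P):P(x_Q)=x_Q^\perp\}.
\]
We call $\cH$ \emph{proper} if $H(x)\subset H_0(x)$ for all $x$, and \emph{nontrivial} if no $H(x)$ is empty.

\begin{definition}\label{def:GR}
The \emph{Glaeser refinement} of $\cH$ retains a pair $(Q,P_0)\in H(x_0)$ exactly when the following holds. For each $\eps>0$ there is $\delta>0$ such that any $x_1,\ldots,x_\kb\in E\cap B(x_0,\delta)$ admit $P_i\in H^Q(x_i)$ with
\begin{equation}\label{eq:GR}
    |\da(P_i-P_j)((x_i)_Q)|\le\eps|(x_i)_Q-(x_j)_Q|^{m-|\alpha|}\qquad(|\alpha|\le m,\ 0\le i,j\le\kb).
\end{equation}
We call $\cH$ \emph{Glaeser-stable} if every pair is retained.
\end{definition}

Let $\cH_l=(H_l(x))_{x\in E}$ be the $l$-th refinement of $\cH_0$. The tangent planes permitted by an M-bundle $\cH$ form the family $\widehat{\cH}=(\hat H(x))_{x\in E}$, where
\[
    \hat H(x)=\{Q\oplus\nabla P(x_Q):(Q,P)\in H(x)\}.
\]
A \emph{section} of $\widehat\cH$ is a continuous map $f:E\to\Gr(n,d)$ with $f(x)\in\hat H(x)$ for all $x$.

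We can now state O'Neill's main theorem \cite[Theorem 3.4]{ON}.

\begin{theorem}\label{thm:main}
Let $\cH$ be a nontrivial, Glaeser-stable, proper M-bundle over a compact set $E\subset\R^n$, and suppose that $\widehat\cH$ has a section $f$. Then $E$ is contained in a $d$-dimensional, $C^m$, compact manifold with boundary $\M\subset\R^n$.

Moreover, given $x_0\in E$ and $(Q,P)\in H(x_0)$ with $Q\oplus\nabla P((x_0)_Q)=f(x_0)$, we can arrange that
\[
    \M\cap B(x_0,\delta)=G_Q(F)\cap B(x_0,\delta)
\]
for some $\delta>0$ and some $F\in C^m(\R^d,\R^{n-d})$ with $J_{(x_0)_Q}F=P$.
\end{theorem}

The statement in \cite{ON} also assumes that $\cH$ is \emph{consistent}, that is, closed under changes of coordinate system. We do not use this hypothesis. That statement also allows $d=n$, in which case a large closed ball serves as $\M$.

The solution of Problem \ref{prob:main} takes the following form.

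\begin{corollary}\label{cor:iff}
We have $\cH_l=\cH_{l^*}$ for all $l\ge l^*$. The set $E$ lies in a $d$-dimensional, $C^m$, compact manifold with boundary if and only if $\cH_{l^*}$ is nontrivial and $\widehat{\cH_{l^*}}$ has a section.
\end{corollary}

\section{Constructing Local Interpolants}\label{sec:local}

As in \cite[Lemma 4.4]{ON}, we reduce the local problem to the classical one by projecting to $\R^d$.

\begin{lemma}\label{lemma:local}
For $x\in E$, $Q\in O(n)$, and $P\in\cP^m(\R^d,\R^{n-d})$, the following are equivalent.
\begin{enumerate}
    \item $(Q,P)\in H_{l^*}(x)$.
    \item There is $F\in C^m(\R^d,\R^{n-d})$ with $J_{x_Q}F=P$ such that $G_Q(F)$ contains a neighborhood of $x$ in $E$.
    \item $(Q,P)\in H_l(x)$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), so that $(Q,P)$ survives the refinement of $\cH_\ell$. Apply \eqref{eq:GR} with $\eps=1$ and $\alpha=0$. It gives a compact neighborhood $E'$ of $x$ in $E$ such that any $y,z\in E'$ admit $P_y\in H_\ell^Q(y)$ and $P_z\in H_\ell^Q(z)$ with
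\[
    |(P_y-P_z)(y_Q)|\le|y_Q-z_Q|^m.
\]
In particular, $H_\ell^Q(y)\neq\emptyset$ for $y\in E'$. Also, if $y_Q=z_Q$, then $y_Q^\perp=P_y(y_Q)=P_z(z_Q)=z_Q^\perp$, so $y=z$. By compactness, $y\mapsto y_Q$ is therefore a homeomorphism from $E'$ onto a compact set $K\subset\R^d$.

Fix $1\le r\le n-d$, and denote $r$-th components by a superscript. Define $\psi:K\to\R$ by $\psi(y_Q)=(y_Q^\perp)^r$, and form the sets $S_l$ of Section \ref{sec:background}. We claim that
\[
    R\in H_l^Q(y)\ \Longrightarrow\ R^r\in S_l(y_Q)\qquad(y\in E',\ l\ge0).
\]
This is clear for $l=0$. Assume it for $l$, and let $R\in H_{l+1}^Q(y)$. Points of $K$ close to $y_Q$ have the form $(y_i)_Q$ with $y_i\in E'$ close to $y$. The polynomials that Definition \ref{def:GR} supplies at the $y_i$ have $r$-th components in $S_l((y_i)_Q)$, and \eqref{eq:GR} implies \eqref{eq:classical} for these components. Hence $R^r\in S_{l+1}(y_Q)$, proving the claim.

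Thus every $S_\ell(t)$ is nonempty and $P^r\in S_\ell(x_Q)$. Theorem \ref{thm:fefferman} gives a $C^m$ extension $F^r$ of $\psi$ with $J_{x_Q}F^r=P^r$. The map $F=(F^1,\ldots,F^{n-d})$ satisfies (2).

Now assume (2), and choose an open $V\ni x$ with $E\cap V\subset G_Q(F)$. Then $J_{y_Q}F\in H_l^Q(y)$ for all $y\in E\cap V$ and all $l$. This is clear for $l=0$, and it passes from $l$ to $l+1$ by Taylor's theorem, with $P_i=J_{(x_i)_Q}F$ in \eqref{eq:GR}. So (3) holds. Finally, (3) trivially implies (1).
\end{proof}

\section{Pasting Local Interpolants Together}\label{sec:pasting}

The next theorem is the heart of the proof.

\begin{theorem}\label{thm:pasting}
Let $E\subset\R^n$ be compact, let $f:E\to\Gr(n,d)$ be continuous, and let $x_0\in E$. Suppose that for each $x\in E$ we are given $g_x\in C^m(\R^n,\R^{n-d})$ which vanishes on a neighborhood of $x$ in $E$ and satisfies $\ker\nabla g_x(x)=f(x)$. Then there is a $d$-dimensional, $C^m$ manifold $Z\supset E$ which coincides with $\{g_{x_0}=0\}$ near $x_0$.
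\end{theorem}

\begin{proof}
\emph{Step 1: A transverse plane field.} By the Weierstrass approximation theorem, there is a polynomial map $A$ from $\R^n$ to the symmetric matrices with $\|A(x)-\Pi_{f(x)^\perp}\|<\frac12$ for $x\in E$. By the min-max principle, $E$ lies in the open set $U$ of points $z$ at which $A(z)$ has $d$ eigenvalues in $(-\frac12,\frac12)$ and $n-d$ eigenvalues in $(\frac12,\frac32)$. For $z\in U$, let $N(z)$ be the sum of the eigenspaces for the second group. The orthogonal projection onto $N(z)$,
\[
    \Pi(z)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta I-A(z))^{-1}\,d\zeta,
\]
is smooth in $z$. For $x\in E$, the quantity $\langle A(x)v,v\rangle$ is less than $\frac12$ on unit vectors of $f(x)$ and greater than $\frac12$ on unit vectors of $N(x)$. Hence
\begin{equation}\label{eq:transverse}
    N(x)\cap f(x)=\{0\}.
\end{equation}

\emph{Step 2: Adding the equations.} Call a $C^1$ map $\phi:\R^n\to\R^n$ \emph{positive} at $z\in U$ if
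\[
    \langle\nabla\phi(z)v,v\rangle>0\quad\text{for all nonzero }v\in N(z).
\]
This is an open condition on $z$. For $x\in E$, define the $C^m$ map $\phi_x(z)=\nabla g_x(x)^Tg_x(z)$. Since
\[
    \langle\nabla\phi_x(x)v,v\rangle=|\nabla g_x(x)v|^2,
\]
\eqref{eq:transverse} shows that $\phi_x$ is positive at $x$. So $x$ has an open neighborhood $V_x\subset U$ such that $\phi_x$ vanishes and is positive at every point of $E\cap V_x$. For $x\ne x_0$, we take $V_x$ to exclude $x_0$.

Choose smooth functions $\theta_x\ge0$ with compact support in $V_x$ and $\theta_x(x)>0$. By compactness, there is a finite set $X\subset E$ with $\sum_{x\in X}\theta_x>0$ on $E$. Put
\[
    \phi=\sum_{x\in X}\theta_x\phi_x.
\]
Let $y\in E$. The terms with $y\notin V_x$ vanish near $y$, and the others have $\phi_x(y)=0$. Therefore
\[
    \phi(y)=0\qquad\text{and}\qquad\nabla\phi(y)=\sum_{x\in X:\ y\in V_x}\theta_x(y)\nabla\phi_x(y).
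\]
In particular, $\phi$ is positive at $y$.

\emph{Step 3: The zero set.} Let $Z_0=\{z\in U:\Pi(z)\phi(z)=0\}$, which contains $E$. Fix $y\in E$. For $z$ near $y$ we have $\|\Pi(y)-\Pi(z)\|<1$, so $\Pi(y)$ is injective on $N(z)$. Near $y$, then, $Z_0$ is the zero set of the $C^m$ map
\[
    h:U\to N(y),\qquad h(z)=\Pi(y)\Pi(z)\phi(z).
\]
Since $\phi(y)=0$, we have $\nabla h(y)=\Pi(y)\nabla\phi(y)$. By positivity, this map is injective on $N(y)$, and hence maps onto $N(y)$. By the implicit function theorem, $Z_0$ is a $d$-dimensional, $C^m$ manifold in an open neighborhood of $y$. Let $Z$ be the intersection of $Z_0$ with the union of these neighborhoods.

Near $x_0$ we have $\phi=\theta_{x_0}\phi_{x_0}$, so $Z$ contains $\{g_{x_0}=0\}$ there. Near $x_0$ both sets are $d$-dimensional, $C^m$ manifolds through $x_0$. By the inverse function theorem, they coincide in a neighborhood of $x_0$.
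\end{proof}

It remains to cut out a compact piece of $Z$. Sard's theorem does not apply directly when $m<d$, so we include the standard argument in charts (compare \cite[Chapter 3]{Hirsch}).

\begin{lemma}\label{lemma:boundary}
Let $E$ be a compact subset of a $d$-dimensional, $C^m$ manifold $Z$. Then $E$ has a neighborhood in $Z$ which is a $d$-dimensional, $C^m$, compact manifold with boundary.
\end{lemma}

\begin{proof}
Take $u\in C^m(Z)$ equal to $1$ on $E$ and to $-1$ outside a compact set $K$. Cover $K$ by compact sets $K_1,\ldots,K_s$, each inside a chart. We perturb $u$ in $s$ steps, each uniformly smaller than $1/s$, so that after step $j$ the function and its differential have no common zero on $K_1\cup\cdots\cup K_j$.

At step $j$, work in the chart containing $K_j$. Take a smooth, compactly supported $\chi$ equal to $1$ near $K_j$, and a smooth $w$ which is $C^1$-close to $u$ on the support of $\chi$. By Sard's theorem, after adding a small constant to $w$ we may assume that $0$ is a regular value of $w$. Replace $u$ by $u+\chi(w-u)$, which equals $w$ near $K_j$. The change can be made arbitrarily small in $C^1$, so it creates no common zero on the compact set $K_1\cup\cdots\cup K_{j-1}$.

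In the end, $u>0$ on $E$, $u<0$ outside $K$, and $0$ is a regular value of $u$. The set $\{u\ge0\}$ is the required neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Glaeser refinement preserves inclusions between M-bundles. Since $\cH$ is proper and Glaeser-stable, it follows that $H(x)\subset H_{l^*}(x)$ for all $x\in E$.

For each $x\in E$, choose $(Q_x,P_x)\in H(x)$ with $Q_x\oplus\nabla P_x(x_{Q_x})=f(x)$, using the prescribed pair at $x_0$. (If nothing is prescribed, let $x_0$ be any point of $E$.) Let $F_x$ be given by Lemma \ref{lemma:local}, and set
\[
    g_x(z)=z_{Q_x}^\perp-F_x(z_{Q_x}).
\]
Then $g_x$ vanishes on a neighborhood of $x$ in $E$, and $\ker\nabla g_x(x)=Q_x\oplus\nabla P_x(x_{Q_x})=f(x)$. Theorem \ref{thm:pasting} gives a manifold $Z\supset E$ which coincides with $G_Q(F_{x_0})$ near $x_0$. Let $\M$ be the neighborhood of $E$ in $Z$ from Lemma \ref{lemma:boundary}. It coincides with $Z$ near $x_0$, so both assertions hold, with $F=F_{x_0}$.
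\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The first assertion is the equivalence of (1) and (3) in Lemma \ref{lemma:local}. Hence $\cH_{l^*}$ is Glaeser-stable and proper, and Theorem \ref{thm:main} shows that the two conditions are sufficient.

Conversely, suppose that $E$ lies in a $d$-dimensional, $C^m$ manifold $\M$, with or without boundary. Near any $x\in E$, $\M$ is contained in a graph $G_Q(F)$ with tangent space $T_x\M$ at $x$. (At a boundary point, first extend a parametrization past the edge of the half-space.) By Lemma \ref{lemma:local}, $(Q,J_{x_Q}F)\in H_{l^*}(x)$. Thus $\cH_{l^*}$ is nontrivial, and $x\mapsto T_x\M$ is a section of $\widehat{\cH_{l^*}}$.
\end{proof}

\end{document}
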